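\documentclass[preprint,11pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\setminus}
\newcommand{\F}{\mathcal{F}}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\begin{frontmatter}

\title{Prime decomposition of delta-matroids and set systems under handle slides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moffatt and Mphako-Banda showed that handle slides take each binary delta-matroid in which the empty set is feasible to a unique canonical form, mirroring the classification of surfaces. Avohou, Servatius and Servatius extended this to all binary delta-matroids. We extend it to all delta-matroids, and indeed to all set systems. Handle slides take every set system to the direct sum of a canonical binary delta-matroid and some non-binary prime set systems, and we determine exactly when two such sums are equivalent. The binary summand is always unique. The primes are unique up to handle slides unless the binary summand contains a non-orientable loop, in which case they are unique up to one further move, the addition of a half-twist. We also show that there are doubly exponentially many inequivalent prime delta-matroids.
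\end{abstract}

\begin{keyword}
delta-matroid \sep handle slide \sep prime decomposition \sep set system
\MSC[2020] 05B35 \sep 05C10 \sep 15A75
\end{keyword}
\end{frontmatter}

\section{Overview and background}\label{s.1}
The classification of surfaces can be read as a prime decomposition theorem. Every closed connected surface is a connected sum of tori and projective planes, and uniqueness fails in just one way: in the presence of a projective plane, a torus can be traded for a Klein bottle. In~\cite{MM}, I.~Moffatt and E.~Mphako-Banda carried this classification over to binary delta-matroids, with handle slides in the role of homeomorphisms. Here we show that, when read as a prime decomposition theorem, it holds for every set system.

A \emph{set system} $D=(E,\F)$ consists of a finite \emph{ground set} $E$ and a collection $\F$ of subsets of $E$, called \emph{feasible sets}. We always assume that $\F\neq\emptyset$. It is \emph{even} if the sizes of its feasible sets all have the same parity, and \emph{odd} otherwise. Following A.~Bouchet~\cite{Bo87}, it is a \emph{delta-matroid} if, whenever $X,Y\in\F$ and $u\in X\btu Y$, some $v\in X\btu Y$ (possibly $v=u$) has $X\btu\{u,v\}\in\F$. The \emph{twist} of $D$ by $A\subseteq E$ has feasible sets $X\btu A$, for $X\in\F$. A symmetric matrix $M$ over $GF(2)$ defines a delta-matroid whose feasible sets index the non-singular principal submatrices of $M$, and the twists of these delta-matroids are called \emph{binary}~\cite{Bo88}. Every other set system, whether a delta-matroid or not, will be called \emph{non-binary}.

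For distinct $a,b\in E$, the \emph{handle slide} of $a$ over $b$, defined in~\cite{MM}, takes $D$ to $D_{ab}=(E,\F_{ab})$, where
\[ \F_{ab}=\F\btu\{X\cup a\mid X\subseteq E\ba\{a,b\},\ X\cup b\in\F\}. \]
We say $D$ and $D'$ are \emph{equivalent}, and write $D\sim D'$, if a sequence of handle slides takes $D$ to an isomorphic copy of $D'$.

The \emph{direct sum} $D\oplus D'$ of set systems on disjoint ground sets has as its feasible sets the unions of a feasible set of $D$ and one of $D'$. Let $D_{i,j,k,l}$ be the direct sum of $i$ copies of $(\{e\},\{\emptyset\})$, $j$ copies of $(\{e,e'\},\{\emptyset,\{e,e'\}\})$, $k$ copies of $(\{e\},\{\emptyset,\{e\}\})$, and $l$ copies of $(\{e\},\{\{e\}\})$. In the language of ribbon graphs, these four summands come from an orientable loop, a pair of interlaced orientable loops, a non-orientable loop, and a bridge. The following records what is known.

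\begin{theorem}[\cite{MM,ASS}]\label{t.old}
The class of binary delta-matroids is closed under handle slides. Each binary delta-matroid is equivalent to exactly one $D_{i,j,k,l}$ with $jk=0$.
\end{theorem}

Moffatt and Mphako-Banda~\cite{MM} proved the closure statement, and found the canonical form when the empty set is feasible. R.~C.~Avohou, B.~Servatius and H.~Servatius~\cite{ASS} removed the condition on the empty set. It was suggested in~\cite{MM} that the theorem should have a version for non-binary delta-matroids or set systems. Set systems cannot be avoided here, since Avohou~\cite{Av} showed that handle slides take every non-binary delta-matroid out of the class of delta-matroids.

We need two more notions to state our result. A set system is \emph{prime} if its ground set is non-empty and it is not equivalent to a direct sum of two set systems with non-empty ground sets. The second notion is a move. The \emph{loop complementation}~\cite{BH} of $D$ at $a$ is
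\[ D+a=(E,\ \F\btu\{X\cup a\mid X\in\F,\ a\notin X\}). \]
We say that an element $b\neq a$ is \emph{pendant at $a$} if, for every $X\subseteq E\ba\{a,b\}$,
\[ X\cup b\notin\F, \qquad\text{and}\qquad X\cup\{a,b\}\in\F\iff X\in\F. \]
(In a one-vertex ribbon graph, an orientable loop interlaced only with $a$ is pendant at $a$, and $D+a$ is obtained by giving $a$ a half-twist~\cite{CMNR}.) We write $P\approx P'$ if either $P\sim P'$, or $P\sim Q$ and $P'\sim Q+a$ for some set system $Q$ that has an element pendant at $a$.

\begin{theorem}\label{t.main}
Let $D$ be any set system. Then there is a sequence of handle slides taking $D$ to a set system of the form
\begin{equation}\label{e.form}
D_{i,j,k,l}\oplus P_1\oplus\cdots\oplus P_m,
\end{equation}
where $jk=0$, $m\geq0$, and each $P_t$ is a non-binary prime. Furthermore, \eqref{e.form} is equivalent to another such form $D_{i',j',k',l'}\oplus P'_1\oplus\cdots\oplus P'_{m'}$ if and only if $(i,j,k,l,m)=(i',j',k',l',m')$ and, after reordering the primes,
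\begin{enumerate}
\item $P_t\sim P'_t$ for every $t$, when $k=0$;
\item $P_t\approx P'_t$ for every $t$, when $k\neq0$.
\end{enumerate}
\end{theorem}

The binary delta-matroids are exactly the case $m=0$. For even set systems, and so for all matroids, the theorem says that the decomposition into primes is unique (Corollary~\ref{c.cancel}). In the second item $\approx$ cannot be replaced by $\sim$, even for delta-matroids in which the empty set is feasible (Example~\ref{ex.sharp}). The extra move generalises the one for surfaces: applied to a pair of interlaced orientable loops, it turns the torus into the Klein bottle.

Theorem~\ref{t.main} does not list the non-binary primes, and no short list exists. We show in Theorem~\ref{t.count} that, for $n\geq9$, there are at least $2^{2^{n-1}-n^2-1}$ inequivalent prime delta-matroids on $n$ elements.

The proof in~\cite{MM} works with a representing matrix, and a general set system has none. We instead encode a set system as a polynomial, on which handle slides act as linear changes of variables. Seen in this way, Theorem~\ref{t.main} resembles the Darmois--Skitovich theorem in probability, and the result of H.~Gutch and F.~Theis~\cite{GT} on the uniqueness of the splitting of a random vector into independent irreducible parts. Binary delta-matroids play the part of Gaussian vectors. The usual tool in that setting is the logarithm of the characteristic function. It is not available to us, as we work in characteristic two with polynomials that may be nilpotent. Its place is taken by Proposition~\ref{p.key}.

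\section{Handle slides as changes of variables}\label{s.2}
In this section we translate the problem into algebra. All vector spaces are finite dimensional and over $GF(2)$.

For a vector space $V$ with basis $(\ee_a)_{a\in E}$ and coordinates $x=(x_a)_{a\in E}$, let
\[ \Lambda(V)=GF(2)[x_a : a\in E]\,/\,(x_a^2 : a\in E). \]
We call its elements \emph{polynomials}. Each polynomial $h$ satisfies $h^2=h(0)$. In particular every linear form squares to zero, so $\Lambda(V)$ is the exterior algebra of $V^*$ and does not depend on the basis. A linear map $T:W\to V$ induces a ring homomorphism $\Lambda(V)\to\Lambda(W)$, written $h\mapsto h(Tx)$. We have $\Lambda(V_1\oplus V_2)=\Lambda(V_1)\otimes\Lambda(V_2)$, and we write $f\otimes g$ for a product of polynomials in disjoint sets of variables.

For $v\in V$, let $\partial_v$ be the derivation of $\Lambda(V)$ with $\partial_v\lambda=\lambda(v)$ for $\lambda\in V^*$. We abbreviate $\partial_{\ee_a}$ to $\partial_a$. These operators commute and square to zero. If $t$ is an element of a commutative ring containing $\Lambda(V)$, and $t^2=0$, then
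\begin{equation}\label{e.taylor}
h(x+tv)=h(x)+t\,\partial_vh(x),
\end{equation}
since both sides are ring homomorphisms in $h$ and they agree on linear forms.

\begin{definition}
The \emph{polynomial of} a set system $D=(E,\F)$ is $f_D=\sum_{X\in\F}\prod_{a\in X}x_a$. For $f\in\Lambda(V)$ and $g\in\Lambda(W)$, we write $f\sim g$ if $g=f(Tx)$ for some isomorphism $T:W\to V$.
\end{definition}

Every non-zero polynomial is the polynomial of a set system. Also $f_{D\oplus D'}=f_D\otimes f_{D'}$ and $f_{D+a}=(1+x_a)f_D$. We write $d_{i,j,k,l}$ for the polynomial of $D_{i,j,k,l}$.

\begin{lemma}\label{l.gl}
$D\sim D'$ if and only if $f_D\sim f_{D'}$. When $D$ and $D'$ have the same ground set, this holds if and only if a sequence of handle slides takes $D$ to $D'$.
\end{lemma}
\begin{proof}
The definition of a handle slide says that $f_{D_{ab}}=f_D+x_a\partial_bf_D$. By~\eqref{e.taylor}, this is the result of substituting $x_b+x_a$ for $x_b$ in $f_D$. Over $GF(2)$ these elementary substitutions generate the whole general linear group, including the permutations of the variables.
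\end{proof}

From now on we pass freely between set systems and non-zero polynomials. The next definition provides a substitute for a representing matrix. In it a linear form acts on $\Lambda(V)$ by multiplication.

\begin{definition}\label{d.L}
For a non-zero $f\in\Lambda(V)$, let
\[ L(f)=\{(v,\lambda)\in V\oplus V^*\mid (\partial_v+\lambda)f\in\{0,f\}\}, \]
and equip this vector space with the bilinear form $\beta((v,\lambda),(w,\mu))=\lambda(w)$. Let
\[ N(f)=\{v\in V\mid\partial_vf=0\},\qquad C(f)=\{\lambda\in V^*\mid\lambda f=0\}, \]
and let $K(f)$ be the projection of $L(f)$ to $V^*$. We say $f$ is \emph{reduced} if $N(f)=0$, $C(f)=0$ and $\beta$ vanishes on $L(f)$.
\end{definition}

\begin{remark}
The space $L(f)$ is a variant of the annihilator of a spinor, as in C.~Chevalley's book~\cite{Ch}. For ribbon graphs and binary delta-matroids, handle slides have been studied through Lagrangian subspaces of $V\oplus V^*$ by V.~Kleptsyn and E.~Smirnov~\cite{KS} and by V.~Zhukov~\cite{Zh}.
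\end{remark}

Definition~\ref{d.L} makes no use of coordinates. So $\dim N(f)$, $\dim C(f)$ and the isometry class of $(L(f),\beta)$ are unchanged by handle slides.

\begin{lemma}\label{l.L}
Let $f$ and $g$ be non-zero polynomials.
\begin{enumerate}
\item The form $\beta$ is symmetric, and $(\partial_v+\lambda)f=\lambda(v)f$ for all $(v,\lambda)\in L(f)$. In particular $N(f)=L(f)\cap V$ and $C(f)=L(f)\cap V^*$.
\item $L(f\otimes g)$ is the orthogonal direct sum of $L(f)$ and $L(g)$. In particular $f\otimes g$ is reduced if and only if $f$ and $g$ are.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Leibniz rule, the square of $\partial_v+\lambda$ is the scalar $\lambda(v)$, and its commutator with $\partial_w+\mu$ is the scalar $\lambda(w)+\mu(v)$. Applying these identities to $f$ gives the first item.

An operator $\partial_v+\lambda$ acts on $f\otimes g$ as $Af\otimes g+f\otimes A'g$, where $A$ and $A'$ are the operators given by the two components of $(v,\lambda)$. This is a scalar multiple of $f\otimes g$ exactly when $Af$ is a scalar multiple of $f$ and $A'g$ is one of $g$. The second item follows.
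\end{proof}

\begin{example}\label{ex.basic}
For the one-variable polynomials $1$, $x_1$ and $1+x_1$, the space $L$ is spanned by $(\ee_1,0)$, by $(0,x_1)$, and by $(\ee_1,x_1)$, respectively. For $1+x_1x_2$ it is spanned by $(\ee_1,x_2)$ and $(\ee_2,x_1)$. So if $f=d_{i,j,k,l}\otimes g$ with $g$ reduced, then
\[ \dim N(f)=i,\qquad \dim C(f)=l,\qquad \operatorname{rank}\beta=2j+k, \]
and $\beta$ is alternating if and only if $k=0$.
\end{example}

\section{Splitting off the binary summand}\label{s.3}
We now show that every set system is equivalent to the direct sum of some $D_{i,j,k,l}$ and a reduced set system, and find how far the latter is determined.

\begin{lemma}\label{l.split}
Every non-zero polynomial $f$ is equivalent to $d_{i,j,k,l}\otimes g$ for some $i,j,k,l$ with $jk=0$ and some reduced $g$.
\end{lemma}
\begin{proof}
If $N(f)\neq0$, choose coordinates with $\ee_1\in N(f)$. Then $f$ does not involve $x_1$, and we can split off a factor $d_{1,0,0,0}$. If $C(f)\neq0$, choose coordinates with $x_1\in C(f)$. Then $x_1$ divides every monomial of $f$, and we can split off a factor $d_{0,0,0,1}$. So we may assume that $N(f)=0$ and $C(f)=0$.

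Take a complement to the radical of $\beta$ in $L(f)$. By the classification of non-degenerate symmetric bilinear forms over $GF(2)$ (see~\cite{Al}, or \cite[Section~3]{MM}), it has a basis $(v_1,\lambda_1),\ldots,(v_r,\lambda_r)$ whose Gram matrix $M=[\lambda_s(v_t)]$ is block diagonal, with $j$ blocks $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $k$ blocks $[1]$, where $jk=0$. As $M$ is invertible, $V=V_1\oplus V_2$, where $V_1$ has basis $v_1,\ldots,v_r$ and $V_2=\bigcap_s\ker\lambda_s$. In the corresponding coordinates $y_1,\ldots,y_r$ on $V_1$ we have $\lambda_s=\sum_tM_{st}y_t$.

Consider the equations
\begin{equation}\label{e.ode}
\partial_{v_s}h=(\lambda_s+M_{ss})h,\qquad s=1,\ldots,r.
\end{equation}
By Example~\ref{ex.basic}, $d=d_{0,j,k,0}(y)$ is a solution. If $h\in\Lambda(V_1)$ is any non-zero solution, then its homogeneous part of least degree is killed by every $\partial_{v_s}$, and so $h(0)=1$. Thus $h+d$ is a solution with no constant term, and so $h=d$.

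Now $f$ satisfies~\eqref{e.ode}, and these equations involve only the variables $y$. So when $f$ is expanded in the monomials of $\Lambda(V_2)$, each coefficient is $0$ or $d$. Hence $f=d\otimes g$ for some $g$. By Lemma~\ref{l.L}, $N(g)=0$, $C(g)=0$, and $\beta$ has rank zero on $L(g)$.
\end{proof}

The first part of the following corollary is contained in Theorem~\ref{t.old}. We deduce it from the results of~\cite{MM} alone, which gives a short proof of the theorem of~\cite{ASS}.

\begin{corollary}\label{c.binary}
A set system is a binary delta-matroid if and only if it is equivalent to some $D_{i,j,k,l}$. A prime set system is non-binary if and only if it is reduced.
\end{corollary}
\begin{proof}
Anything equivalent to $D_{i,j,k,l}$ is binary, by closure. Conversely, let $D$ be a binary delta-matroid on $n$ elements. If the empty set is feasible, then $D\sim D_{i,j,k,0}$ by~\cite{MM}, and so $\dim L(f_D)=n$ by Example~\ref{ex.basic}. The twist by $\{a\}$ acts on polynomials as the involution $\partial_a+x_a$. Conjugation by it exchanges $\partial_a$ and $x_a$, and fixes $\partial_b$ and $x_b$ for $b\neq a$. So twists preserve $\dim L$, and $\dim L(f_D)=n$ in every case.

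Write $f_D\sim d_{i,j,k,l}\otimes g$ with $g\in\Lambda(W)$ reduced. Then $\dim L(g)=\dim W$. The projections of $L(g)$ to $W$ and to $W^*$ are injective, hence bijective, so $\beta$ is non-degenerate on $L(g)$. As it also vanishes there, $W=0$.

A prime that is not reduced is equivalent to some $D_{i,j,k,l}$ by Lemma~\ref{l.split}, and no non-empty $D_{i,j,k,l}$ is reduced. This gives the second claim.
\end{proof}

We next describe the relation $\approx$ in terms of polynomials.

\begin{lemma}\label{l.units}
Let $g$ be reduced, and let $\lambda,\mu,\lambda_1,\ldots,\lambda_r\in K(g)$. Then
\begin{enumerate}
\item\label{u.1} $L((1+\lambda)g)=L((1+\lambda\mu)g)=L(g)$, so these polynomials are reduced;
\item\label{u.2} $(1+\lambda\mu)g\sim g$; and
\item\label{u.3} $(1+\lambda_1)\cdots(1+\lambda_r)g\sim(1+\lambda_1+\cdots+\lambda_r)g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u=1+\lambda$. As operators, $u^2=1$ and $u\partial_wu=\partial_w+\lambda(w)u$. So $L(ug)$ is the image of $L(g)$ under the involution $(w,\nu)\mapsto(w,\nu+\lambda(w)\lambda)$. This involution fixes $L(g)$ pointwise because $\beta$ vanishes on $L(g)$. The first item now follows from the identity
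\begin{equation}\label{e.three}
1+\lambda\mu=(1+\lambda)(1+\mu)(1+\lambda+\mu).
\end{equation}

For the second item, choose $v$ with $(v,\mu)\in L(g)$. Then $\mu(v)=\lambda(v)=0$. So $\partial_vg=\mu g$, and the map $x\mapsto x+\lambda(x)v$ is invertible. By~\eqref{e.taylor}, $g(x+\lambda(x)v)=(1+\lambda\mu)g$.

By~\eqref{e.three}, $(1+\lambda_1)(1+\lambda_2)=(1+\lambda_1\lambda_2)(1+\lambda_1+\lambda_2)$. The third item therefore follows from the first two by induction on $r$.
\end{proof}

\begin{lemma}\label{l.approx}
Let $P$ be reduced. Then $P\approx P'$ if and only if $f_{P'}\sim(1+\lambda)f_P$ for some $\lambda\in K(f_P)$. In this case $P'$ is reduced, and it is prime if $P$ is. Moreover, $\approx$ is an equivalence relation on reduced set systems.
\end{lemma}
\begin{proof}
Comparing coefficients shows that $b$ is pendant at $a$ in $Q$ exactly when $\partial_bf_Q=x_af_Q$, that is, when $(\ee_b,x_a)\in L(f_Q)$. This proves the `only if' part, where we take $\lambda=0$ if $P\sim P'$. Conversely, let $(v,\lambda)\in L(f_P)$ with $\lambda\neq0$. As $P$ is reduced, $v\neq0$ and $\lambda(v)=0$. So there are coordinates in which $v=\ee_b$ and $\lambda=x_a$ with $a\neq b$. In these, $f_P$ is the polynomial of a set system $Q$ with $b$ pendant at $a$, and $(1+\lambda)f_P$ is that of $Q+a$.

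Lemma~\ref{l.units} and the identity $(1+\lambda)^2=1$ now show that $P'$ is reduced and that $\approx$ is symmetric and transitive. Finally, suppose $(1+\lambda)f_P=h_1\otimes h_2$ for some non-trivial decomposition of $V$. Then $\lambda=\lambda_1+\lambda_2$ with $\lambda_s\in K(h_s)$, and Lemma~\ref{l.units} gives
\[ f_P=(1+\lambda)(h_1\otimes h_2)\sim(1+\lambda_1)h_1\otimes(1+\lambda_2)h_2. \]
So $P$ is not prime.
\end{proof}

\begin{proposition}\label{p.cancel}
Suppose $d_{i,j,k,l}\otimes g\sim d_{i',j',k',l'}\otimes g'$, where $g$ and $g'$ are reduced and $jk=j'k'=0$. Then $(i,j,k,l)=(i',j',k',l')$. If $k=0$ then $g'\sim g$, and if $k\neq0$ then $g'\sim(1+\lambda)g$ for some $\lambda\in K(g)$.
\end{proposition}
\begin{proof}
The indices agree by Example~\ref{ex.basic}.

We first reduce to the case $i=l=0$. If $f=d_{i,0,0,0}\otimes h$ with $N(h)=0$, then $f$ is the pull-back of a unique polynomial on $V/N(f)$, and that polynomial is equivalent to $h$. If $f=x_1\cdots x_l\otimes h$ with $C(h)=0$, then $\pi=x_1\cdots x_l$ is the product of the elements of any basis of $C(f)$, and every $h'$ with $f=\pi h'$ restricts to $h$ on the common kernel of $C(f)$. In both cases the equivalence class of $f$ determines that of $h$, which gives the reduction.

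So we may assume that a single polynomial $f\in\Lambda(V)$ factorises as $d\otimes g$ with respect to $V=V_1\oplus V_2$, and as $d'\otimes g'$ with respect to $V=V'_1\oplus V'_2$, where $d=d_{0,j,k,0}(y_1,\ldots,y_r)$ and $d'\sim d$. Since $d'(0)=1$, the polynomial $g'$ is the restriction of $f$ to $V'_2$. By Example~\ref{ex.basic}, $V'_2$ is the common kernel of the forms in $K(d')$.

The radical of $\beta$ on $L(f)$ is $L(g)$, and both $L(d)$ and $L(d')$ are complements to it. So $L(d')$ is the graph of a linear map from $L(d)$ to $L(g)$. As $L(d)$ has a basis whose components in $V^*$ are $y_1,\ldots,y_r$, the space $K(d')$ is spanned by forms $y_s+\lambda_s$, for $s=1,\ldots,r$, with $\lambda_s\in K(g)$. Thus $V'_2$ consists of the points $(\lambda_1(x),\ldots,\lambda_r(x),x)$ with $x\in V_2$, and
\[ g'\sim d(\lambda_1,\ldots,\lambda_r)\,g. \]
The first factor on the right is $\prod_{s=1}^j(1+\lambda_{2s-1}\lambda_{2s})$ if $k=0$, and is $\prod_{s=1}^k(1+\lambda_s)$ if $k\neq0$. The result follows from Lemma~\ref{l.units}.
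\end{proof}

\section{Reduced set systems and the proof of Theorem~\ref{t.main}}\label{s.4}
It remains to compare two decompositions of a reduced set system. We say a projection $p:V\to V$ \emph{splits} $f$ if $f=f_1\otimes f_2$ with respect to $V=\operatorname{im}p\oplus\ker p$. As is usual in refinement theorems (see, for example, \cite{CJT}), the aim is to make two such projections commute. We will show that their commutator is controlled by $L(f)$.

We begin with a technical lemma. Call a non-zero quotient $R$ of some $\Lambda(V)$ a \emph{truncated ring}. Then $R=GF(2)\oplus\mm$, where the maximal ideal $\mm$ is nilpotent and consists of the elements of square zero.

\begin{lemma}\label{l.exp}
Let $R$ be a truncated ring with maximal ideal $\mm$. Let $\dd$ be a vector space of commuting operators on a vector space $X$, each of square zero.
\begin{enumerate}
\item\label{x.1} There is a homomorphism $\exp$ from the additive group $\dd\otimes\mm$ to the group of automorphisms of $X\otimes R$ such that $\exp(\delta\otimes t)=1+\delta\otimes t$.
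\item\label{x.2} Let $Y$ be a subspace of $X$ and $\dd_Y=\{\delta\in\dd\mid\delta Y\subseteq Y\}$. If $\exp(\tau)$ maps $Y\otimes1$ into $Y\otimes R$, then $\tau\in\dd_Y\otimes\mm$.
\item\label{x.3} If $R'$ is a truncated ring with maximal ideal $\mm'$, then the map $\exp:\mm'\otimes\mm\to R'\otimes R$ given by $\sum_s t'_s\otimes t_s\mapsto\prod_s(1+t'_s\otimes t_s)$ is well-defined and injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The operators $1+\delta\otimes t$ are commuting involutions. Since $\delta^2=0$ and $t^2=0$, the map $(\delta,t)\mapsto1+\delta\otimes t$ takes sums in either argument to products. This gives the first item.

For the second, write $\dd=\dd_Y\oplus\cc$, and correspondingly $\tau=\tau_0+\tau_1$. Then $\exp(\tau_1)=\exp(\tau_0)\exp(\tau)$ also maps $Y\otimes1$ into $Y\otimes R$. Suppose $\tau_1\neq0$, and let $r\geq1$ be largest with $\tau_1\in\cc\otimes\mm^r$. Then $\exp(\tau_1)\equiv1+\tau_1$ modulo $\mm^{r+1}$. Choose a linear functional $\theta$ on $R$ that vanishes on $1$ and on $\mm^{r+1}$, and for which $\delta=(\mathrm{id}\otimes\theta)(\tau_1)$ is non-zero. Then $\delta=(\mathrm{id}\otimes\theta)(\exp\tau_1)$ maps $Y$ into $Y$. But $\delta\in\cc$, a contradiction.

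For the third item, let $\dd=\mm'$ act on $X=R'$ by multiplication, and let $Y=\{0,1\}$. Then $\dd_Y=0$, so $\exp$ has trivial kernel by the second item.
\end{proof}

The following is the main step in the proof of Theorem~\ref{t.main}.

\begin{proposition}\label{p.key}
Let $f\in\Lambda(V)$ be non-zero with $C(f)=0$. Suppose that the projections $p$ and $q$ both split $f$, and let $z=pq+qp$. Then there is a symmetric bilinear form $B$ on $V$ such that
\[ (zv,\,B(v,\cdot))\in L(f)\qquad\text{for all }v\in V. \]
\end{proposition}
\begin{proof}
Let $V_1=\operatorname{im}p$ and $V_2=\ker p$, and write $f=f_1\otimes f_2$. In block form,
\[ q=\begin{bmatrix}q_{11}&q_{12}\\q_{21}&q_{22}\end{bmatrix} \qquad\text{and}\qquad z=\begin{bmatrix}0&q_{12}\\q_{21}&0\end{bmatrix}. \]
We work with two copies of $f$. In this proof $x=(x_1,x_2)$ and $s=(s_1,s_2)$, where $x_r$ and $s_r$ are vectors of variables on $V_r$, for $r=1,2$. Set
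\[ \Phi(x,s)=f(x)f(x+s),\qquad \Phi_r(x_r,s_r)=f_r(x_r)f_r(x_r+s_r), \]
so that $\Phi=\Phi_1\Phi_2$. For $v\in V_r$, the operator $\partial_v$ will act on $\Phi_r$ through $x_r$, with $s_r$ held fixed.

We will use the following observation: for $v\in V_r$ and $\lambda\in V_r^*$,
\begin{equation}\label{e.obs}
\partial_v\Phi_r=\lambda(s_r)\Phi_r\quad\Longrightarrow\quad(v,\lambda)\in L(f_r).
\end{equation}
To see this, use $x_r$ and $x_r+s_r$ as independent variables. Then $\Phi_r=f_r\otimes f_r\neq0$, and the equation reads $h\otimes f_r+f_r\otimes h=0$, where $h=(\partial_v+\lambda)f_r$. This forces $h\in\{0,f_r\}$.

Let $X_r$ be the ring of polynomials in $x_r$ and $s_r$, and let
\[ Y_r=\{h(s_r)\Phi_r\mid h\in\Lambda(V_r)\},\qquad R_r=\Lambda(V_r)\,/\,\{h\mid h(s_r)\Phi_r=0\}. \]
Then $R_r$ is a truncated ring, with maximal ideal $\mm_r$ say, and $h\mapsto h(s_r)\Phi_r$ is a linear isomorphism from $R_r$ to $Y_r$. Choose bases $(v_a)$ of $V_1$ and $(w_b)$ of $V_2$. Let $\sigma_a\in\mm_1$ and $\rho_b\in\mm_2$ be the images of the corresponding coordinates of $s_1$ and $s_2$. Since $C(f)=0$, the case $v=0$ of~\eqref{e.obs} shows that the $\sigma_a$ are linearly independent, as are the $\rho_b$.

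\medskip
\noindent\underline{Step 1:} Exchanging factors between the two copies.
As $q$ splits $f$, we can write $f(x)=g_1(qx)g_2(x+qx)$. Replacing $x$ by $x+qs$ in $\Phi$ exchanges the two factors $g_1$ and fixes the two factors $g_2$. Hence $\Phi(x+qs,s)=\Phi(x,s)$. Write this out in blocks, and then replace $x_2$ by $x_2+q_{21}s_1+q_{22}s_2$. We obtain
\[ \Phi_1(x_1+q_{11}s_1+q_{12}s_2,\,s_1)\,\Phi_2(x_2,s_2)=\Phi_1(x_1,s_1)\,\Phi_2(x_2+q_{21}s_1+q_{22}s_2,\,s_2). \]
The left-hand side lies in $X_1\otimes Y_2$ and the right-hand side lies in $Y_1\otimes X_2$. So both lie in $Y_1\otimes Y_2$, and equal $U\Phi_1\Phi_2$ for a unique $U=U(s_1,s_2)\in R_1\otimes R_2$. Using the isomorphisms $R_r\cong Y_r$, we get
\begin{align}
\Phi_1(x_1+q_{11}s_1+q_{12}s_2,\,s_1)&=U\Phi_1\qquad\text{in }X_1\otimes R_2,\label{e.U1}\\
\Phi_2(x_2+q_{21}s_1+q_{22}s_2,\,s_2)&=U\Phi_2\qquad\text{in }R_1\otimes X_2.\label{e.U2}
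\end{align}

\noindent\underline{Step 2:} Computing $U$ in two ways.
Let $U_1=U(s_1,0)\in R_1$. Putting $s_2=0$ in~\eqref{e.U1} shows that the substitution $x_1\mapsto x_1+q_{11}s_1$ takes $\Phi_1$ to $U_1\Phi_1$. This substitution is an involution, so $U_1^2=1$, and hence $U(0,0)=1$. Applying it to~\eqref{e.U1} gives
\begin{equation}\label{e.U3}
\Phi_1(x_1+q_{12}s_2,\,s_1)=UU_1\Phi_1\qquad\text{in }X_1\otimes R_2.
\end{equation}
By~\eqref{e.taylor}, the left-hand side is $\exp(\tau)(\Phi_1\otimes1)$, where $\tau=\sum_b\partial_{q_{12}w_b}\otimes\rho_b$. Since $\exp(\tau)$ commutes with multiplication by polynomials in $s_1$, it maps $Y_1\otimes1$ into $Y_1\otimes R_2$. By Lemma~\ref{l.exp}(\ref{x.2}) and the independence of the $\rho_b$, each $\partial_{q_{12}w_b}$ preserves $Y_1$. So there are $\gamma_b\in R_1$ with
\begin{equation}\label{e.g1}
\partial_{q_{12}w_b}\Phi_1=\gamma_b\Phi_1.
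\end{equation}
Applying the operator a second time gives $\gamma_b^2=0$, so $\gamma_b\in\mm_1$. Equation~\eqref{e.U3} now says that
\[ UU_1=\exp\Big(\sum_b\gamma_b\otimes\rho_b\Big). \]
Putting $s_1=0$ here gives $U(0,s_2)=1$.

The same argument, starting from~\eqref{e.U2}, gives $\gamma'_a\in\mm_2$ with
\begin{equation}\label{e.g2}
\partial_{q_{21}v_a}\Phi_2=\gamma'_a\Phi_2,
\end{equation}
and shows that $U\cdot U(0,s_2)=\exp(\sum_a\sigma_a\otimes\gamma'_a)$ and that $U_1=1$. So both exponentials equal $U$, and by Lemma~\ref{l.exp}(\ref{x.3}),
\begin{equation}\label{e.tensor}
\sum_b\gamma_b\otimes\rho_b=\sum_a\sigma_a\otimes\gamma'_a.
\end{equation}

\noindent\underline{Step 3:} Constructing $B$.
By~\eqref{e.tensor} and the independence of the $\sigma_a$ and of the $\rho_b$, there are scalars $c_{ab}$ with $\gamma_b=\sum_ac_{ab}\sigma_a$ and $\gamma'_a=\sum_bc_{ab}\rho_b$. Let $B$ be the symmetric bilinear form that vanishes on $V_1\times V_1$ and on $V_2\times V_2$, and has $B(v_a,w_b)=c_{ab}$. Then \eqref{e.g1} and~\eqref{e.g2} read
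\[ \partial_{zw_b}\Phi_1=B(w_b,s_1)\Phi_1\qquad\text{and}\qquad\partial_{zv_a}\Phi_2=B(v_a,s_2)\Phi_2. \]
By~\eqref{e.obs} and Lemma~\ref{l.L}, $(zv,B(v,\cdot))\in L(f)$ whenever $v$ is one of the $v_a$ or $w_b$. The result follows by linearity.
\end{proof}

\begin{theorem}\label{t.refine}
Suppose $A_1\oplus A_2\sim A'_1\oplus A'_2$, and that these set systems are reduced. Then there are set systems $H_{11},H_{12},H_{21},H_{22}$, possibly with empty ground sets, such that $A_r\sim H_{r1}\oplus H_{r2}$ and $A'_r\sim H_{1r}\oplus H_{2r}$ for $r=1,2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l.gl}, the two decompositions are given by projections $p$ and $q$ that split one reduced polynomial $f$. Let $z$ and $B$ be as in Proposition~\ref{p.key}. Since $\beta$ vanishes on $L(f)$,
\begin{equation}\label{e.Bz}
B(v,zw)=0\qquad\text{for all }v,w\in V.
\end{equation}
So $(z^2w,0)=(z^2w,B(zw,\cdot))\in L(f)$ for all $w$. As $N(f)=0$, we have $z^2=0$.

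We claim that the involution $1+z$ preserves $f$. By Lemma~\ref{l.L} and~\eqref{e.Bz}, $\partial_{zv}f=B(v,x)f$, and each $\partial_{zw}$ commutes with multiplication by $B(v,x)$. So, for a second vector of variables $y$, Equation~\eqref{e.taylor} gives
\[ f(x+zy)=\prod_a\big(1+y_aB(\ee_a,x)\big)\,f(x)=\prod_{a,b}\big(1+B(\ee_a,\ee_b)\,y_ax_b\big)\,f(x). \]
Put $y=x$. The factors with $a=b$ become $1$, and since $B$ is symmetric the others cancel in pairs. Thus $f(x+zx)=f(x)$, as claimed.

It follows that $q'=(1+z)q(1+z)$ splits $f$, with factors equivalent to those given by $q$. From the definition of $z$ we have $qz+zq=z$, and so $zqz=0$. Hence $q'=q+z$. This is the block diagonal part of $q$, so it commutes with $p$.

Choose a basis in which $p$ and $q'$ are both diagonal. In it, $f$ is the polynomial of a set system whose ground set is partitioned into four parts $E_{rt}$. This set system is a direct sum of systems equivalent to $A_1$ and $A_2$, on $E_{11}\cup E_{12}$ and $E_{21}\cup E_{22}$. It is also a direct sum of systems equivalent to $A'_1$ and $A'_2$, on $E_{11}\cup E_{21}$ and $E_{12}\cup E_{22}$. Let $H_{rt}$ be the set system on $E_{rt}$ formed by intersecting the feasible sets with $E_{rt}$. Intersecting the second decomposition with $E_{r1}\cup E_{r2}$ gives $A_r\sim H_{r1}\oplus H_{r2}$, and intersecting the first with $E_{1r}\cup E_{2r}$ gives $A'_r\sim H_{1r}\oplus H_{2r}$.
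\end{proof}

\begin{corollary}\label{c.unique}
If $P_1\oplus\cdots\oplus P_m\sim P'_1\oplus\cdots\oplus P'_{m'}$, where all the summands are reduced primes, then $m=m'$ and, after reordering, $P_t\sim P'_t$ for every $t$.
\end{corollary}
\begin{proof}
We use induction on the size of the ground set, the empty case being trivial. Write the two sides as $P_1\oplus A$ and $P'_1\oplus A'$, and apply Theorem~\ref{t.refine}. If $H_{11}$ has a non-empty ground set then, as $P_1$ and $P'_1$ are prime, $H_{12}$ and $H_{21}$ have empty ones. So $P_1\sim P'_1$ and $A\sim A'$, and we are done by induction. Otherwise $A\sim P'_1\oplus H_{22}$ and $A'\sim P_1\oplus H_{22}$. Decompose $H_{22}$ into primes, which are reduced by Lemma~\ref{l.L}. By induction applied to $A$ and to $A'$, each of the two original lists consists, up to equivalence, of $P_1$, $P'_1$ and these primes.
\end{proof}

We are now ready to prove the main theorem.

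\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.split}, $D$ is equivalent to the direct sum of some $D_{i,j,k,l}$ with $jk=0$ and a reduced set system. The latter is equivalent to a direct sum of primes. These are reduced by Lemma~\ref{l.L}, and so are non-binary by Corollary~\ref{c.binary}. With Lemma~\ref{l.gl}, this proves the first claim.

Now suppose that two forms are equivalent. Let $g=f_{P_1}\otimes\cdots\otimes f_{P_m}$ and $g'=f_{P'_1}\otimes\cdots\otimes f_{P'_{m'}}$. These are reduced, so Proposition~\ref{p.cancel} gives $(i,j,k,l)=(i',j',k',l')$. If $k=0$ it also gives $g'\sim g$, and Corollary~\ref{c.unique} applies. If $k\neq0$ then $g'\sim(1+\lambda)g$ for some $\lambda\in K(g)$. By Lemma~\ref{l.L}, $\lambda=\lambda_1+\cdots+\lambda_m$ with $\lambda_t\in K(f_{P_t})$, and by Lemma~\ref{l.units},
\[ g'\sim(1+\lambda_1)f_{P_1}\otimes\cdots\otimes(1+\lambda_m)f_{P_m}. \]
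By Lemma~\ref{l.approx}, the $t$-th factor on the right is a reduced prime that is related to $P_t$ by $\approx$. So Corollary~\ref{c.unique} gives $m=m'$ and, after reordering, $P_t\approx P'_t$ for every $t$.

For the converse, it is enough to show that $Q\oplus D_{0,0,1,0}\sim(Q+a)\oplus D_{0,0,1,0}$ whenever some $b$ is pendant at $a$ in $Q$. Let $c$ be the element of $D_{0,0,1,0}$. Sliding $a$ over $c$, and then $c$ over $b$, takes $(1+x_c)f_Q$ to
\[ (1+x_c+x_a)(f_Q+x_c\partial_bf_Q)=(1+x_c+x_a)(1+x_cx_a)f_Q=(1+x_c)(1+x_a)f_Q, \]
as required.
\end{proof}

Note that, by Example~\ref{ex.basic}, the numbers $i,j,k,l$ can be found from the list of feasible sets by solving linear equations.

\begin{corollary}\label{c.cancel}
\leavevmode
\begin{enumerate}
\item Every even set system is equivalent to a direct sum of primes, and these are unique up to order and equivalence.
\item Let $S$ be a set system. The implication $A\oplus S\sim A'\oplus S\Rightarrow A\sim A'$ holds for all set systems $A$ and $A'$ if and only if $S$ has $k=0$ in~\eqref{e.form}.
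\end{enumerate}
\end{corollary}
\begin{proof}
By Corollary~\ref{c.binary}, each binary prime is equivalent to one of the four summands used to define $D_{i,j,k,l}$. Handle slides preserve evenness, so $D_{0,0,1,0}$ cannot occur in a prime decomposition of an even set system. Any such decomposition is therefore of the form~\eqref{e.form} with $k=0$, and the first item follows.

For the second, recall from~\cite{MM} that $D_{0,1,1,0}\sim D_{0,0,3,0}$. If $S$ has $k\neq0$, the implication therefore fails for $A=D_{0,1,0,0}$ and $A'=D_{0,0,2,0}$. In general, $i$, $l$, $2j+k$ and the list of non-binary primes are additive under direct sums. If $S$ has $k=0$, then $A\oplus S$ has $k=0$ exactly when $A$ does, and likewise for $A'$. Since $\sim$ and $\approx$ are equivalence relations on non-binary primes, we may remove the contribution of $S$ from both sides in Theorem~\ref{t.main}, and we get $A\sim A'$.
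\end{proof}

\section{Prime set systems}\label{s.5}
We finish by looking at the primes themselves. Every set system on at most two elements is binary, since after a twist the empty set is feasible, and each such system comes from a symmetric matrix. So a non-binary prime has at least three elements.

\begin{example}\label{ex.three}
There are seven non-binary primes on three elements, up to equivalence. A change of variables fixes the constant and cubic terms of a polynomial in three variables. There are five orbits of pairs $(\lambda,\omega)$ of a linear and a quadratic part: three in which $\lambda$ or $\omega$ is zero, and two, distinguished by whether $\lambda\omega=0$, in which neither is. This gives $4\cdot5-1=19$ classes of set systems. Twelve of them contain a $D_{i,j,k,l}$ with $jk=0$. The others are represented by
\begin{gather*}
x_1+x_2x_3,\qquad 1+x_1+x_2x_3,\qquad x_1+x_2x_3+x_1x_2x_3,\qquad 1+x_1x_2x_3,\\
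1+x_1+x_1x_2x_3,\qquad 1+x_1x_2+x_1x_2x_3,\qquad 1+x_1+x_1x_2+x_1x_2x_3.
\end{gather*}
\end{example}

The next example shows that the relation $\approx$ is needed in Theorem~\ref{t.main}.

\begin{example}\label{ex.sharp}
Take the uniform matroid $U_{2,4}$ on $\{1,2,3,4\}$, add an element $5$ parallel to $1$, and twist by $\{1,2\}$. The result is an even delta-matroid $Q$ in which the empty set is feasible and $5$ is pendant at $1$. Its polynomial is
\[ f_Q=(1+x_1x_5)h,\qquad\text{where}\quad h=1+(x_1+x_2)(x_3+x_4)+x_1x_2x_3x_4. \]
Regard $h$ as a polynomial in four variables, and let $(v,\lambda)\in L(h)$. By parity, $(\partial_v+\lambda)h=0$. The linear terms show that $\lambda$ lies in the span of $x_1+x_2$ and $x_3+x_4$. The cubic terms then give $v=0$, and so $\lambda=0$. Thus $L(h)=0$, and $L$ has dimension one when $h$ is regarded as a polynomial in five variables. Conjugation by $1+x_1x_5$ takes $\partial_w$ to $\partial_w+w_1x_5+w_5x_1$, so $L(f_Q)$ also has dimension one. It is therefore spanned by $(\ee_5,x_1)$, and $Q$ is reduced. Having fewer than six elements, $Q$ is prime.

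So $Q$ and $Q+1$ are non-binary primes with $Q\oplus D_{0,0,1,0}\sim(Q+1)\oplus D_{0,0,1,0}$. They are not equivalent, since $Q$ is even and $Q+1$ is odd.
\end{example}

The binary delta-matroids on $n$ elements fall into $O(n^2)$ equivalence classes. For general delta-matroids the situation is quite different. The proof below uses a construction from the enumeration of delta-matroids by D.~Funk, D.~Mayhew and S.~Noble~\cite{FMN}.

\begin{theorem}\label{t.count}
For $n\geq9$, there are at least $2^{2^{n-1}-n^2-1}$ pairwise inequivalent prime delta-matroids on $n$ elements in which the empty set is feasible.
\end{theorem}
\begin{proof}
Consider the $2^{2^{n-1}}$ set systems on $\{1,\ldots,n\}$ in which every set of even size is feasible. Each is a delta-matroid. Indeed, let $X$ and $Y$ be feasible and $u\in X\btu Y$. If $|X|$ is odd or $X\btu Y=\{u\}$, take $v=u$. Otherwise take any other $v\in X\btu Y$.

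If such a delta-matroid $D$ is not prime, then $f_D(Tx)=h\otimes g$ for some invertible $T$, where $h$ is a polynomial in the first $r$ variables and $1\leq r\leq n/2$. Fix $T$ and $r$. If $r\geq2$, there are at most $2^{2^r+2^{n-r}}\leq2^{4+2^{n-2}}$ choices for $h\otimes g$. Suppose $r=1$, so that there are three choices for $h$. The part of $f_D(Tx)$ of even degree does not depend on $D$, and given $h$ it determines the even or the odd part of $g$. So there are at most $3\cdot2^{2^{n-2}}$ choices for $h\otimes g$.

Altogether at most $n\,2^{n^2+4+2^{n-2}}$ of these delta-matroids fail to be prime. For $n\geq9$ this is fewer than half of them. By Lemma~\ref{l.gl}, an equivalence class contains at most $2^{n^2}$ of them, and the result follows.
\end{proof}

Thus any complete invariant for prime delta-matroids on $n$ elements needs at least $2^{n-1}-n^2-1$ bits, which is about half of what is needed to write down an arbitrary set system.

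We end with a question. Not every prime is equivalent to a delta-matroid. For example, the prime with polynomial $1+x_1x_2x_3$ is not a delta-matroid and is fixed by all handle slides. If $D$ is a delta-matroid, can the primes $P_1,\ldots,P_m$ in Theorem~\ref{t.main} always be chosen to be delta-matroids?

\end{document}
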